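\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\UP}{\mathsf U_{\calP}}
\newcommand{\UZ}{\mathsf U^{0}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Com}{\mathsf{Comm}}
\newcommand{\Ass}{\mathsf{As}}
\newcommand{\PreLie}{\mathsf{PreLie}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
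\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\title{A converse to the PBW theorem for universal enveloping algebras over an operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The enveloping algebra of a finite-dimensional Lie algebra satisfies the Poincar\'e--Birkhoff--Witt theorem, is noetherian, and has finite global dimension. We prove that in characteristic zero these three properties single out the Lie operad among all Koszul operads. Among arbitrary operads, with any number of operations of any arities, it is the only one whose enveloping algebras are PBW deformations of noetherian Artin--Schelter regular algebras. Among operads with finitely many generators of one arity, it is also the only one whose enveloping algebras are PBW deformations of reduced commutative algebras.
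\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a nontrivial symmetric operad $\calP$ over a field of characteristic zero, with $\calP(0)=0$ and $\calP(1)=\kk$. The representations of a $\calP$-algebra $A$ are the left modules over its associative universal enveloping algebra $\UP(A)$ (\cite{GK}). Write $A_0$ for the vector space $A$ with all operations equal to zero. One says that $\UP$ \emph{satisfies PBW} if the associated graded algebra of $\UP(A)$ is naturally isomorphic to $\UP(A_0)$.

Khoroshkin~\cite{Kh}, using a theorem of Dotsenko and Tamaroff~\cite{DT}, identified this property with the freeness of a right $\calP$-module. He also gave a criterion for Koszul operads and a test by Gr\"obner bases. His results show that the property is common. It holds for Lie, commutative, associative, pre-Lie, Zinbiel and dendriform algebras, and for infinitely many other types of algebras.

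The power of the classical PBW theorem, however, comes from the fact that the associated graded algebra is a polynomial ring. This is why Hilbert's basis and syzygy theorems hold for $U(\mathfrak g)$, and why its modules can be studied geometrically. So the next question is the following.
\begin{center}
{\it Which types of algebras have a PBW theorem as strong as the one for Lie algebras?}
\end{center}
Our answer is that Lie algebras are alone.

\begin{theorem*}[Theorem~\ref{thm:main}]
Suppose that $\UP$ satisfies PBW, and that $\UP(V_0)$ is noetherian of finite global dimension for every finite-dimensional space $V$. If the operad $\calP$ is Koszul, or if the algebras $\UP(V_0)$ are Artin--Schelter regular, then $\calP\simeq\Lie$.
\end{theorem*}

The second case makes no assumption on the generators or the relations of $\calP$. Artin--Schelter regular algebras are the usual noncommutative analogues of polynomial rings, and we allow them to have generators of any degrees. It follows, for instance, that if $\UP$ satisfies PBW and takes finite-dimensional algebras to Auslander regular rings, then $\calP\simeq\Lie$ (Corollary~\ref{cor:equiv}). For a binary Koszul operad it is enough to test the trivial algebra of dimension three (Theorem~\ref{thm:three}).

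One could instead keep the associated graded algebra commutative and allow it to be singular, say the coordinate ring of a Veronese or a determinantal cone. Our second result excludes this.

\begin{theorem*}[Theorem~\ref{thm:comm}]
Let $\calP$ be generated by finitely many operations of the same arity. If $\UP$ satisfies PBW and the algebras $\UP(V_0)$ are commutative and reduced, then $\calP\simeq\Lie$.
\end{theorem*}

The first proof converts the noetherian property into arithmetic. The reciprocal $b$ of the Hilbert series of $\UP(V_0)$ is the derivative of the character $a$ of the bar construction of $\calP$. Using the cotangent complex, we show that in the noetherian case $a$ is congruent to a constant modulo $b$. A degree estimate then shows that the top coefficient of $b$ is divisible by the number of binary operations, whereas subexponential growth forces this coefficient to be $\pm1$. The second proof uses bilinear operations on modules to carry smoothness from a general point of the cone $\Spec\UP(V_0)$ to its vertex.

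The following examples show the role of the hypotheses:
\begin{itemize}
\item $\Com$ and $\Ass$ satisfy PBW and have noetherian enveloping algebras, of infinite global dimension -- \S\ref{ex:com};
\item $\PreLie$ and the operad of two compatible Lie brackets satisfy PBW and have enveloping algebras of finite global dimension, which are not noetherian -- \S\ref{ex:prelie};
\item for metabelian Lie algebras $\UP(V_0)$ is a polynomial ring, but PBW fails -- \S\ref{ex:metab}.
\end{itemize}

Several characterizations of Lie algebras by properties of the category of algebras are known. They use algebraic exponentiation~\cite{GV}, representability of actions~\cite{GTVV}, or the behaviour of subalgebras and ideals~\cite{DG}; see~\cite{BH} for the spectral Lie operad. Our hypotheses are of another kind: they are finiteness conditions on individual associative rings. The closest earlier result is the Hilbert series formula of~\cite[\S4.2]{Kh}, where positivity of $1/b$ is used as an obstruction to PBW.

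\subsection{Structure of the paper}
Section~\S\ref{sec:rec} collects the facts we need about enveloping algebras of trivial algebras.
\\
Section~\S\ref{sec:cot} contains the homological part of the argument, which ends with the congruence.
\\
Section~\S\ref{sec:main} proves the main theorem and its consequences.
\\
Section~\S\ref{sec:comm} treats commutative associated graded algebras.
\\
Section~\S\ref{sec:ex} gives examples and states what remains open.

\section*{Notation}
The field $\kk$ has characteristic zero. An \emph{operad} is a symmetric operad in vector spaces with $\calP(0)=0$, $\calP(1)=\kk$ and $\calP(n)\ne0$ for some $n\ge2$. We follow~\cite{LV} for bar constructions and Koszul (quadratic) operads. The letters $V$ and $Z$ denote finite-dimensional vector spaces. Noetherian means left and right noetherian.

A symmetric collection $F$ is identified with its Schur functor $V\mapsto F(V)$. Its \emph{derivative} $\partial F(n)$ is the restriction of $F(n+1)$ to $\mathbb S_n$. Thus $\partial F(V)$ is the part of $F(V\oplus\kk z)$ that is linear in $z$. The natural maps $F(V)\to\partial F(V)\otimes V\to F(V)$ compose to multiplication by the degree. Hence there is an embedding
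\begin{equation}\label{eq:euler}
F(V)\hookrightarrow\partial F(V)\otimes V\qquad\text{whenever }F(0)=0,
\end{equation}
which is split naturally in $F$. In particular, it applies to complexes of collections.

\section{Enveloping algebras of trivial algebras}\label{sec:rec}

\subsection{Recollection on the PBW property}
For a (dg) $\calP$-algebra $A$ one has $\UP(A)=\partial\calP\circ_{\calP}A$. Equivalently, $\UP(A)$ is the part of the coproduct $A\sqcup\calP(\kk z)$ that is linear in $z$, with multiplication given by substitution. Let $\UZ$ be the collection defined by
\[
\UZ(V):=\UP(V_0).
\]
Each $\UZ(V)$ is a connected graded algebra, and it is a retract of $\UZ(V\oplus Z)$.

Let $\Upsilon$ be the collection of indecomposable operations of $\calP$. Consider a composite $p\circ_i p'$ of two nontrivial operations with one marked input. If this input belongs to $p'$, the composite is a product in $\UZ$. Otherwise it is zero in $\UZ$, and composites of this second kind span the kernel of $\partial\calP\to\UZ$. So the augmentation ideal $\UZ_+$ satisfies
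\begin{equation}\label{eq:gen}
\UZ_+/(\UZ_+)^2\simeq\partial\Upsilon .
\end{equation}
In particular $\UZ(V)\neq\kk$ when $\dim V$ is large.

By~\cite[\S2.1]{Kh}, the definition of the PBW property given in the introduction is equivalent to the following one, which is the only one we use.

\begin{definition}
The functor $\UP$ \emph{satisfies PBW} if $\partial\calP$ is a free right $\calP$-module, that is, $\partial\calP\simeq\UZ\circ\calP$.
\end{definition}

In this case there is an isomorphism of complexes
\begin{equation}\label{eq:pbw}
\UP(A)\simeq\UZ(A),
\end{equation}
natural in the dg $\calP$-algebra $A$. On the right the Schur functor is applied to the underlying complex. Consequently $\UP$ preserves quasi-isomorphisms.

If moreover all $\UZ(V)$ are noetherian, then they are finitely generated, so every $\UZ(n)$ is finite-dimensional. The isomorphism $\calP(n+1)\simeq(\UZ\circ\calP)(n)$ then shows by induction that every $\calP(n)$ is finite-dimensional.

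\subsection{Recollection on regular algebras}
Let $R$ be a noetherian connected graded algebra. Its global dimension is finite if and only if $\Tor^R(\kk,\kk)$ is finite-dimensional. It is \emph{Artin--Schelter regular} (\cite{AS}) if it has finite global dimension $g$, the space $\Ext^g_R(\kk,R)$ is one-dimensional, and $\Ext^i_R(\kk,R)=0$ for $i\ne g$. In that case the dual of the minimal resolution of $\kk$ is again a minimal resolution of $\kk$, up to a shift. So $\Tor_g^R(\kk,\kk)$ is one-dimensional, and there are graded isomorphisms
\begin{equation}\label{eq:dual}
\Tor_i^R(\kk,\kk)\simeq\Tor_{g-i}^R(\kk,\kk)^*\otimes\Tor_g^R(\kk,\kk).
\end{equation}

Stephenson and Zhang~\cite{SZ} proved that every locally finite graded noetherian algebra has subexponential growth. We need the following well-known consequence.

\begin{lemma}\label{lem:SZ}
Let $R$ be a noetherian connected graded algebra with Hilbert series $1/p(t)$, where $p\in\ZZ[t]$. Then the leading coefficient of $p$ is $\pm1$.
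\end{lemma}
\begin{proof}
The Hilbert series converges for $|t|<1$, so all roots of $p$ have modulus at least $1$. As $p(0)=1$, the leading coefficient has modulus at most $1$.
\end{proof}

\section{The cotangent complex of a trivial algebra}\label{sec:cot}

In this section $\UP$ satisfies PBW. We give $\calP$ a \emph{weight} grading. When $\calP$ is assumed to be Koszul, the weight counts the generators in a monomial. Otherwise $\calP(n)$ has weight $n-1$. In both cases $\calP(2)$ has weight $1$, and all operations of arity at least $2$ have positive weight. The spaces $V$ and $Z$ have weight $0$. All complexes below are graded by weight.

\subsection{A resolution of the trivial module}
Let $\calB$ be the operadic bar construction of $\calP$, including its component $\kk$ in arity one, and let $\calQ:=H_\bullet(\calB)$. Consider the twisted composite product
\[
\calA(V):=(\calP\circ\calB)(V).
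\]
It is a nonnegatively graded dg $\calP$-algebra, free on $\calB(V)$ if the differential is forgotten. The projection $\calA(V)\to V_0$ is a quasi-isomorphism (\cite[\S6.5]{LV}). The part $\partial\calA(V)$ of $\calA(V\oplus\kk z)$ that is linear in $z$ is a dg module over $\UP(\calA(V))$. Put
\[
K(V):=\UZ(V)\otimes_{\UP(\calA(V))}\partial\calA(V).
\]
The next statement is a form of the bar duality in~\cite[\S3.3, \S4.1]{Kh}.

\begin{proposition}\label{prp:tor}
The complex $K(V)$ is a free resolution of the trivial $\UZ(V)$-module, and
\[
\Tor_\bullet^{\UZ(V)}(\kk,\kk)\simeq\partial\calQ(V).
\]
\end{proposition}
\begin{proof}
As a graded module, $\partial\calA(V)$ is free on $\partial\calB(V)$. Everything is nonnegatively graded, so it is a semifree dg module. Its homology is $\kk z$. By~\eqref{eq:pbw} the map $\UP(\calA(V))\to\UZ(V)$ is a quasi-isomorphism, and hence so is $\partial\calA(V)\to K(V)$. This proves the first claim. The twisted part of the differential of $\calA$ takes values in decomposable elements. Therefore $\kk\otimes_{\UZ(V)}K(V)=\partial\calB(V)$ as a complex, which proves the second.
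\end{proof}

\subsection{Differentiating the cotangent complex}
For a dg $\calP$-algebra $\calA$ let $\delta\colon\calA\to\Omega(\calA)$ be the universal derivation. If $\calA$ is free on a graded space $Y$, then $\Omega(\calA)$ is a free $\UP(\calA)$-module on $\delta Y$ (\cite[\S1.1]{Mi}). Using the projection $\calA(V\oplus Z)\to V_0$, define
\[
C(V,Z):=\UZ(V)\otimes_{\UP(\calA(V\oplus Z))}\Omega(\calA(V\oplus Z)).
\]
This is the cotangent complex of $(V\oplus Z)_0$ with coefficients in $\UZ(V)$. As a graded module it is $\UZ(V)\otimes\calB(V\oplus Z)$. It is a complex of Schur functors in $Z$. We write $C^+(V,Z)$ for its direct summand of positive degree in $Z$.

\begin{proposition}\label{prp:key}
The homology of $C^+(V,Z)$ embeds into $\Tor_\bullet^{\UZ(V\oplus Z)}(\UZ(V),\kk)\otimes Z$.
\end{proposition}
\begin{proof}
Put $V'=V\oplus Z$, and let $C'$ be the part of $C(V,Z\oplus\kk z)$ that is linear in $z$. By~\eqref{eq:euler}, the complex $C^+(V,Z)$ is a direct summand of $C'\otimes Z$. So it is enough to compute the homology of $C'$.

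Consider the chain map $\partial\calA(V')\to C'$ given by $m\mapsto1\otimes\delta m$. For an operation $p$ and elements $u_1,\dots,u_r\in\calA(V')$ we have
\[
\delta\,p(m,u_1,\dots,u_r)=p(\delta m,u_1,\dots,u_r)+\sum_i p(m,u_1,\dots,\delta u_i,\dots,u_r).
\]
In the $i$-th term of the sum, the coefficient of $\delta u_i$ has degree one in $z$. It therefore maps to zero in $\UZ(V)$. So our map is $\UP(\calA(V'))$-linear, and it induces a map of complexes
\[
\UZ(V)\otimes_{\UZ(V')}K(V')\longrightarrow C'.
\]
Both sides are free $\UZ(V)$-modules on $\partial\calB(V')$, and the map is the identity on generators. Hence it is an isomorphism. Now apply Proposition~\ref{prp:tor}.
\end{proof}

\subsection{A congruence for characters}
Suppose that all $\calP(n)$ are finite-dimensional. For a weight graded collection $F$, let $\ch F(\kk^n)$ be the character of the diagonal torus, written in the variables $x=(x_1,\dots,x_n)$, with an extra variable $q$ recording the weight. Put
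\[
h_n:=\ch\UZ(\kk^n),\qquad
a_n:=\sum_i(-1)^i\ch\calQ_i(\kk^n),\qquad
b_n:=\sum_i(-1)^i\ch\partial\calQ_i(\kk^n).
\]
Each of these is a sequence $f=(f_n)$ of symmetric series with $f_{n+1}(x,0)=f_n(x)$. On such sequences the derivative of collections becomes the derivation
\[
(\partial f)_n=\frac{\partial f_{n+1}}{\partial x_{n+1}}\Big|_{x_{n+1}=0}.
\]
By definition $b=\partial a$, and Proposition~\ref{prp:tor} gives $hb=1$.

\begin{theorem}\label{thm:cong}
Suppose that $\UZ(\kk^{n+m})$ is noetherian of finite global dimension. Then $a_{n+m}$ and $b_{n+m}$ are polynomials, and
\[
a_{n+m}(x,y)\equiv a_n(x)\pmod{b_n(x)}\qquad\text{in }\ZZ[q,x_1,\dots,x_n,y_1,\dots,y_m].
\]
\end{theorem}
\begin{proof}
The space $\partial\calQ(\kk^{n+m})$ is finite-dimensional by Proposition~\ref{prp:tor}. By~\eqref{eq:euler} so is $\calQ(\kk^{n+m})$. This gives the first claim.

Let $V=\kk^n$ and $Z=\kk^m$. The graded right $\UZ(V\oplus Z)$-module $\UZ(V)$ is cyclic, so it has a finite resolution by finitely generated free modules. By Proposition~\ref{prp:key}, the total homology of $C^+(V,Z)$ is finite-dimensional. Its Euler characteristic is therefore a polynomial with integer coefficients. Computed on chains, this Euler characteristic is $h_n(x)\bigl(a_{n+m}(x,y)-a_n(x)\bigr)$. It remains to multiply by $b_n(x)$.
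\end{proof}

\section{Operads with regular enveloping algebras}\label{sec:main}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Suppose that $\UP$ satisfies PBW and that every $\UZ(V)$ is noetherian of finite global dimension. Assume one of the following:
\begin{itemize}
\item[(K)] the operad $\calP$ is Koszul;
\item[(G)] every $\UZ(V)$ is Artin--Schelter regular.
\end{itemize}
Then $\calP\simeq\Lie$.
\end{theorem}

A nonzero element $f\in\QQ(q)[x]$ expands at $q=\infty$ as $f=f_0q^D+f_1q^{D-1}+\cdots$, with $f_i\in\QQ[x]$ and $f_0\ne0$. We write $\deg f=D$ and $\lc f=f_0$, and we put $\deg0=-\infty$. Degrees add and leading coefficients multiply under products. Assumptions (K) and (G) are used only through the next lemma, which says that the top weight does not cancel in $b_n$.

\begin{lemma}\label{lem:top}
The largest weight in $\Tor^{\UZ(\kk^n)}(\kk,\kk)$ equals $\deg b_n$. Up to sign, $\lc b_n$ is the character of a nonzero representation. Moreover $\deg a_n\le\deg b_n$.
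\end{lemma}
\begin{proof}
For the first two claims it is enough to show that the largest weight occurs in only one homological degree. In case (K) this holds because $\calQ_i$ has weight $i$. In case (G) the weight is the usual degree on $\UZ(\kk^n)$. The space $\Tor_j$ has positive weight for $j>0$, so by~\eqref{eq:dual} the largest weight occurs only in $\Tor_g$. The last claim follows from the embedding $\calQ(V)\subset\partial\calQ(V)\otimes V$, which preserves weights.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $e=\dim\calP(2)$. At this point we do not know that $e\neq0$.

\smallskip
\emph{Step 1: a differential equation.}
For large $n$ and $m$ the polynomials $b_n(x)$ and $b_m(y)$ are nonconstant in $x$ and $y$, because $\UZ\ne\kk$. So both factors of
\[
\QQ(q)[x]/(b_n)\ \otimes_{\QQ(q)}\ \QQ(q)[y]/(b_m)
\]
are nonzero. By Theorem~\ref{thm:cong} and the symmetry of $a_{n+m}$, in this algebra
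\[
a_n\otimes1=a_{n+m}=1\otimes a_m .
\]
Hence the classes of $a_n$ and $a_m$ are equal to the same scalar $c\in\QQ(q)$. This scalar does not depend on $n$ or $m$. We obtain a sequence of polynomials $T_n\in\QQ(q)[x]$, with $T_{n+1}(x,0)=T_n(x)$, such that
\begin{equation}\label{eq:T}
a=c-Tb .
\end{equation}

Differentiating the congruence for $a_{n+m+1}$ with respect to the last variable gives
\begin{equation}\label{eq:bdiv}
b_n(x)\ \text{ divides }\ b_{n+m}(x,y).
\end{equation}
Differentiating once more gives polynomials $\varepsilon_n\in\ZZ[q,x]$ with
\[
\partial b=-\varepsilon b,\qquad\text{equivalently}\qquad\partial h=\varepsilon h .
\]
The collection $\partial\UZ$ is nonzero and has positive weight, and its constant term is $\calP(2)$. Thus $\varepsilon_n$ is divisible by $q$, is nonzero for large $n$, and takes the value $eq$ at $x=0$. Applying $\partial$ to~\eqref{eq:T} and dividing by $b$, we get
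\begin{equation}\label{eq:ode}
1+\partial T=\varepsilon T .
\end{equation}

\smallskip
\emph{Step 2: $\varepsilon=eq$.}
By~\eqref{eq:T} and Lemma~\ref{lem:top} we have $\deg T_n\le\max(\deg c,0)$. The sequence $\deg T_n$ is nondecreasing, and $T\ne0$ by~\eqref{eq:ode}. So $\deg T_n$ equals a fixed integer $D$ for all large $n$, and $\deg(\partial T)_n\le D$. For such $n$ equation~\eqref{eq:ode} gives
\[
D+1\le D+\deg\varepsilon_n\le\max(0,D).
\]
Therefore $D<0$. The left side of~\eqref{eq:ode} then has degree $0$ and leading coefficient $1$, so
\[
\lc\varepsilon_n\cdot\lc T_n=1\qquad\text{in }\QQ[x].
\]
Thus $\lc\varepsilon_n$ is a nonzero constant, and it survives the substitution $x=0$. Since $\varepsilon_n(0)=eq$ and $q$ divides $\varepsilon_n$, we conclude that
\[
e\ge1,\qquad\varepsilon=eq,\qquad\deg T_n=-1,\qquad\lc T_n=1/e .
\]

\smallskip
\emph{Step 3: $e=1$.}
The equation $\partial h=eqh$ shows that the coefficient of $x_1\cdots x_j$ in $h_j$ is $(eq)^j$. In other words, $\UZ(j)$ has dimension $e^j$ and weight $j$. Likewise the coefficient of $x_1\cdots x_n$ in $b_n$ is $(-eq)^n$, so $\deg b_n\ge n$. For large $n$ we therefore have $\deg(T_nb_n)>\deg c$, and~\eqref{eq:T} gives
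\[
\lc b_n=-e\cdot\lc a_n\ \in\ e\,\ZZ[x].
\]
Now set all $x_i$ equal to $1$. Then $b_n$ becomes a polynomial in $q$ whose reciprocal is the Hilbert series of $\UZ(\kk^n)$. By Lemma~\ref{lem:top} the number $(\lc b_n)(1,\dots,1)$ is nonzero, so it is the leading coefficient of this polynomial. It is divisible by $e$, and it equals $\pm1$ by Lemma~\ref{lem:SZ}. Hence $e=1$.

\smallskip
\emph{Step 4: the symmetric groups act trivially on $\UZ$.}
The weight on $\UZ$ agrees with the degree, so we may put $q=1$. Each $\UZ(j)$ is now one-dimensional, so it is the trivial or the sign representation. Write $\beta=b_1$. Then $1/\beta(x)=1+x+\cdots$ is the sum of $x^j$ over those $j$ for which $\UZ(j)$ is trivial. In two variables $x,y$ we have
\[
h_2(x,y)=\frac{x/\beta(x)-y/\beta(y)}{x-y}+\eta\,xy,
\]
where $\eta=1$ if $\UZ(2)$ is the sign representation and $\eta=0$ otherwise. Hence
\[
\beta(x)\beta(y)\,h_2(x,y)=\frac{x\beta(y)-y\beta(x)}{x-y}+\eta\,xy\,\beta(x)\beta(y)
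\]
is a polynomial. Its reciprocal $b_2(x,y)/\beta(x)\beta(y)$ is also a polynomial, by~\eqref{eq:bdiv} and because $\beta(x)$ and $\beta(y)$ are coprime. So both are equal to $1$.

The polynomial $xy\,\beta(x)\beta(y)$ has larger total degree than the first summand, so $\eta=0$. What remains is the identity $x(\beta(y)-1)=y(\beta(x)-1)$. It says that $\beta$ is linear, so $\beta(x)=1-x$. Thus every $\UZ(j)$ is trivial.

\smallskip
\emph{Step 5: the Jacobi identity.}
Since $\beta$ has degree one, Lemma~\ref{lem:top} shows that the algebra $\UZ(\kk)$ is generated in degree one. A trivial representation of a symmetric group has a Schur functor that is nonzero on $\kk$. So the whole collection $\UZ_+/(\UZ_+)^2$ is concentrated in degree one. By~\eqref{eq:gen}, the operad $\calP$ is generated by a single binary operation, which is commutative or anticommutative.

The isomorphism $\partial\calP\simeq\UZ\circ\calP$ gives $f'=\exp f$ for the exponential generating series $f$ of $\calP$. Hence $f=-\log(1-t)$ and $\dim\calP(n)=(n-1)!$.

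In arity three the free operad on our generator is the sum of two irreducible representations, of dimensions one and two. The first is spanned by $x(yz)+y(zx)+z(xy)$. As $\dim\calP(3)=2$, this element vanishes in $\calP$. If the product were commutative, marking $z$ would give $x(yz)=-y(xz)$ in $\UZ(2)$, contrary to Step~4. So the product is a Lie bracket, and $\calP$ is a quotient of $\Lie$. The dimensions agree in each arity, so $\calP\simeq\Lie$.\qed

\subsection{Consequences}

\begin{corollary}\label{cor:equiv}
Let $\calP$ be any operad for which $\UP$ satisfies PBW. The following are equivalent:
\begin{enumerate}
\item $\calP\simeq\Lie$;
\item every $\UZ(V)$ is a commutative polynomial ring in finitely many variables;
\item for every finite-dimensional $\calP$-algebra $A$, the algebra $\UP(A)$ is isomorphic to the enveloping algebra of some finite-dimensional Lie algebra;
\item for every finite-dimensional $\calP$-algebra $A$, the algebra $\UP(A)$ is noetherian and Auslander regular;
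\item every $\UZ(V)$ is noetherian and Artin--Schelter regular.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (1) implies (2) and (3). Enveloping algebras of finite-dimensional Lie algebras, polynomial rings included, are noetherian and Auslander regular. So (3) implies (4). A noetherian connected graded Auslander regular algebra is Artin--Schelter regular (\cite[Theorem~6.3]{Le}), so each of (2) and (4) implies (5). Finally, (5) implies (1) by Theorem~\ref{thm:main}.
\end{proof}

In particular, none of (2)--(5) can hold together with PBW if $\calP$ has an indecomposable operation of arity at least three. In this sense no $n$-ary generalization of Lie algebras has a classical PBW theorem.

\begin{theorem}\label{thm:three}
Let $\calP$ be a Koszul operad generated by binary operations, and suppose that $\UP$ satisfies PBW. If the single algebra $\UZ(\kk^3)$ is noetherian of finite global dimension, then $\calP\simeq\Lie$.
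\end{theorem}
\begin{proof}
The algebra $\UZ(\kk^3)$ is finitely generated, so $e=\dim\calP(2)$ is finite, and it is nonzero. The hypothesis passes to the retracts $\UZ(\kk)$ and $\UZ(\kk^2)$. Hence Theorem~\ref{thm:cong} and Lemma~\ref{lem:top} hold in at most three variables.

The weight is determined by the arity, so we put $q=1$. Step~1 with $n=2$ and $m=1$ gives $a_2=c-Tb_2$, where $c\in\QQ$ and $T\in\QQ[x_1,x_2]$ is symmetric. By Lemma~\ref{lem:top} the total degree of $a_2$ exceeds that of $b_2$ by at most one. So $T=c+\alpha(x_1+x_2)$ for some $\alpha\in\QQ$, and~\eqref{eq:ode} becomes
\[
1+\alpha=\varepsilon_1(x_1)\,(c+\alpha x_1),\qquad\varepsilon_1(0)=e .
\]
This forces $\alpha=0$ and $c=1/e$, that is, $b_2=1-ea_2$. As in Step~3 we get $e=1$.

Thus $\calP$ is a quadratic operad on one commutative or anticommutative operation. We go through the possible relations. If there are none, then $\UZ(\kk^3)$ is a free algebra of rank three, which is not noetherian. If they contain the two-dimensional representation, then $\dim\UZ(2)=\dim\calP(3)-1\le0$, so $\UZ(V)=\kk\oplus V$. If the product is commutative and $x(yz)+y(zx)+z(xy)=0$, then $\UZ(V)$ is a quotient of the exterior algebra. In the last two cases $\UZ(\kk^3)$ is finite-dimensional, connected graded and different from $\kk$, so its global dimension is infinite. Only $\Lie$ is left.
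\end{proof}

\section{Commutative associated graded algebras}\label{sec:comm}

\begin{theorem}\label{thm:comm}
Let $\calP$ be generated by a finite-dimensional space of operations of arity $d+1$, for some $d\ge1$. Suppose that $\UP$ satisfies PBW and that every $\UZ(V)$ is commutative and reduced. Then $\calP\simeq\Lie$.
\end{theorem}

We will show that the algebras $\UZ(V)$ are polynomial rings. For Lie algebras the smoothness of $\Spec\UZ(V)$ can be explained by its group structure. In general we use the following substitute for the group law.

\subsection{Bilinear operations on modules}
Let $W(V)$ be the part of the coproduct $V_0\sqcup\calP(\kk z_1\oplus\kk z_2)$ that is linear in both $z_1$ and $z_2$. It is a left $\UZ(V)$-module. For $u\in\UZ(V)$ and $i=1,2$, the substitution $z_i\mapsto uz_i$ defines a right action, which we write as $w\mapsto wu^{(i)}$. The three actions commute. The exchange of $z_1$ and $z_2$ preserves the left action and swaps the two right ones.

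\begin{lemma}\label{lem:W}
Suppose that $\UP$ satisfies PBW. Then $W(V)$ is free under the second right action, and
\[
W(V)\big/W(V)\,\UZ_+(V)^{(2)}\simeq\partial\UZ(V).
\]
This isomorphism takes the left action and the first right action to left and right multiplication in $\UZ(V\oplus\kk z_2)$.
\end{lemma}
\begin{proof}
Let $A=V_0\sqcup\calP(\kk z_2)$. Its components of degrees $0$ and $1$ in $z_2$ are $V$ and $\UZ(V)z_2$. The space $W(V)$ is the component of degree $1$ of $\UP(A)$. The left action and the first right action are multiplication by the component of degree $0$. By~\eqref{eq:pbw},
\[
W(V)\simeq\partial\UZ(V)\otimes\UZ(V)z_2 .
\]
The second right action comes from endomorphisms of $A$. By naturality it acts on the second factor only, so it is free. Again by naturality, the quotient in the statement is induced by the morphism $A\to(V\oplus\kk z_2)_0$. This morphism gives a ring homomorphism $\UP(A)\to\UZ(V\oplus\kk z_2)$, which proves the last claim.
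\end{proof}

\subsection{Proof of Theorem~\ref{thm:comm}}
It is enough to prove that $\UZ(Z)$ has finite global dimension when $\dim Z$ is large. Indeed, the same then holds for every $Z$ by passing to retracts. A finitely generated commutative connected graded algebra of finite global dimension is a polynomial ring, so Corollary~\ref{cor:equiv} applies. For this purpose we may assume that $\kk$ is algebraically closed.

\smallskip
\emph{Step 1: a smooth point.}
By~\eqref{eq:gen}, the algebras $\UZ(V)$ are generated in degree $d$, by a finite-dimensional collection. So their spectra form an affine $\mathrm{GL}$-variety in the sense of Bik, Draisma, Eggermont and Snowden. The Shift theorem of~\cite{BDES} provides a space $V$, a nonzero element $s\in\UZ(V)$, and a finite-dimensional collection $E$ with $E(0)=0$, such that
\begin{equation}\label{eq:shift}
\UZ(V\oplus Z)[1/s]\simeq\UZ(V)[1/s]\otimes\Sym(E(Z))
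\end{equation}
naturally in $Z$.

We claim that $E\neq0$. Otherwise, since the rings are reduced, $s$ annihilates $\UZ_+(Z)$ for every $Z$. So does any nonzero homogeneous component $s'$ of $s$. This component has positive degree, because $\UZ_+\neq0$. Take for $Z$ a second copy of $V$ and apply the sum map $V\oplus V\to V$. We get $(s')^2=0$, a contradiction.

Fix $Z$ so large that $\partial E(Z)\neq0$, and put
\[
R=\UZ(Z),\qquad S=\UZ(V\oplus Z),\qquad M=\partial\UZ(V\oplus Z),\qquad W=W(V\oplus Z).
\]
Choose a smooth point of $\Spec\UZ(V)[1/s]$. Composing it with $S\to\UZ(V)$ gives a point $\lambda\colon S\to\kk$, which vanishes on all elements of positive degree in $Z$. By~\eqref{eq:shift}, applied to $Z$ and to $Z\oplus\kk z$, the local ring $S_\lambda$ is regular and $M_\lambda$ is a nonzero free $S_\lambda$-module.

\smallskip
\emph{Step 2: a flat module.}
By commutativity, the left and right actions of $S$ on $M$ coincide. Also $M$ is generated over $S$ by finitely many elements of degree $d-1$ in $V\oplus Z$. Regard $W$ as an $S\otimes S$-module through the two right actions. By Lemma~\ref{lem:W} and the graded Nakayama lemma, it is generated by finitely many elements of degree $d-1$. We choose them homogeneous in $V$ and in $Z$ separately.

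The module $W$ is flat over the second factor. Its fibre over the vertex of that factor is $M$, which is free at $\lambda$. By the fibrewise criterion of flatness, $W$ is free over $S\otimes S$ at the point $(\lambda,0)$. Using $\lambda$ on the first factor and the projection $S\to R$ on the second, set
\[
N:=W\otimes_{S\otimes S}(\kk_\lambda\otimes R).
\]
This is a finitely generated $R$-module, and it is free at the vertex $R_+$. It also carries the left action of $S$.

\smallskip
\emph{Step 3: the two actions of $R$ on $N$ agree.}
Let $f\in R\subset S$, and let $w$ be one of the chosen generators of $W$. By Lemma~\ref{lem:W} with $z_1$ and $z_2$ exchanged, the left action and the second right action coincide modulo $WS_+^{(1)}$. Therefore
\[
fw-wf^{(2)}=\sum_j w_j\,g_j^{(1)},
\]
where $w_j\in W$ and the $g_j\in S$ are generators of degree $d$, homogeneous in $V$ and in $Z$. The left side has degree less than $d$ in $V$, so we may assume the same of every $g_j$. Then $g_j$ has positive degree in $Z$, and $\lambda(g_j)=0$. Hence $fw=wf^{(2)}$ in $N$. Since the actions commute, this equality holds on all of $N$.

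\smallskip
\emph{Step 4: descent of regularity.}
By Step~3, $N$ is a finitely generated left $S$-module. The quotient $N/R_+N=M\otimes_S\kk_\lambda$ is nonzero, and $S$ acts on it through $\lambda$. So the localization $N_\lambda$ is a nonzero finitely generated module over the regular local ring $S_\lambda$. The point $\lambda$ lies over $R_+$, so $N_\lambda$ is flat over $R$ by Steps~2 and~3.

We finish with a standard argument of local algebra (cf.~\cite{AIM}). The Koszul complex of $N_\lambda$ on a regular system of parameters of $S_\lambda$ is a bounded complex of flat $R$-modules. It is quasi-isomorphic to $\kk\otimes_{S_\lambda}F$, where $F$ is the minimal free resolution of $N_\lambda$. The latter complex has zero differential, so it is a nonzero sum of shifts of $\kk$. Hence $\kk$ has finite flat dimension over $R$, and $R$ has finite global dimension.\qed

\section{Examples}\label{sec:ex}

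In the formulas of this section we put $q=1$.

\subsection{Lie algebras}
Here $\calQ_i(V)=\Lambda^{i+1}V$. Thus $b=\prod_i(1-x_i)$ and $a=1-b$, so that $c=T=\varepsilon=1$. The cotangent complex $C(V,0)$ is the Koszul resolution of the augmentation ideal of $\Sym(V)$. Equation~\eqref{eq:T} records that this ideal has rank one and codimension one.

\subsection{Commutative and associative algebras}\label{ex:com}
The operads $\Com$ and $\Ass$ are Koszul and satisfy PBW. The algebras $\UZ(V)$ are $\kk\oplus V$ and $(\kk\oplus V)^{\otimes2}$ respectively. They are finite-dimensional, hence noetherian. So finite global dimension cannot be omitted from Theorem~\ref{thm:main}. The first example also shows that reducedness cannot be omitted from Theorem~\ref{thm:comm}.

\subsection{Pre-Lie algebras and compatible brackets}\label{ex:prelie}
The operad $\PreLie$ is Koszul and satisfies PBW (\cite[\S5.2]{Kh}). One has $\calQ_i(V)=V\otimes\Lambda^iV$, so the global dimension of $\UZ(V)$ is finite, and
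\[
a=\Bigl(\sum_i x_i\Bigr)\prod_i(1-x_i),\qquad b=\Bigl(1-\sum_i x_i\Bigr)\prod_i(1-x_i).
\]
The difference $a_2(x,y)-a_1(x)=y(1-x)(1-x-y)$ is not divisible by $b_1(x)=(1-x)^2$. So Theorem~\ref{thm:cong} detects that $\UZ(\kk^2)$ is not noetherian.

Each commutative Koszul algebra $D\neq\kk$ gives a binary Koszul operad $\mathcal O_D^{!}$ that satisfies PBW. The Koszul dual of $\UZ(V)$ is finite-dimensional for these operads (\cite[\S4.1]{Kh}), so the global dimension is finite. By Theorem~\ref{thm:three}, the algebra $\UZ(\kk^3)$ is noetherian only for $D=\kk[t]$, which gives $\Lie$. Pairs of compatible Lie brackets correspond to $D=\kk[t_1,t_2]$.

\subsection{Metabelian Lie algebras}\label{ex:metab}
Let $\calP$ be the quotient of $\Lie$ by the identity $[[x,y],[z,t]]=0$. Whichever input of a consequence of this identity is marked, one of the two inner brackets does not contain it. So all consequences vanish in $\UZ$, and $\UZ(V)=\Sym(V)$. Thus the PBW property cannot be omitted from case (G) of Theorem~\ref{thm:main}, or from Theorem~\ref{thm:comm}.

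\subsection{Noetherian enveloping algebras in general}
We have not classified the operads whose enveloping algebras are merely noetherian. We also do not know whether the assumption ``(K) or (G)'' can be removed from Theorem~\ref{thm:main}. A positive answer to the following question would remove it.

\begin{question}
Suppose that $\UP$ satisfies PBW, that every $\UZ(V)$ is noetherian, and that some $\UZ(V)$ is infinite-dimensional. Is $\calP$ isomorphic to $\Lie$?
\end{question}

\end{document}
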